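# Remote estimation of autoregressive Markov processes without unimodality

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a scalar autoregressive source with symmetric, unimodal innovations, Chakravorty and Mahajan showed that a Kalman-like estimator and a threshold transmitter are jointly optimal, and computed the resulting trade-offs. We drop unimodality and allow vector sources.

First, consider any stable source with centrally symmetric innovations that have finite variance and a mildly decaying density. At all sufficiently high transmission prices, the Kalman-like estimator is exactly optimal in mean square among all strategies. For average cost, the optimal silent set is asymptotically an ellipsoid.

Second, consider arbitrary isotropic innovations and a subharmonic distortion. At every price and every rate, a threshold transmitter is a best response to the Kalman-like estimator. In dimension two or more this holds for every gain $a\ge0$. In dimension one it holds for all symmetric innovations exactly when $\beta a\le1$, where $\beta$ is the discount factor.

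## I. Introduction

### A. Motivation and literature overview

A wireless sensor often pays for each packet rather than for each bit. It must decide when to report, and the receiver must decide what to infer from silence. The two decisions interact, because silence may itself carry information.

In [2]–[4], this problem is solved over a finite horizon for scalar autoregressive sources with symmetric, unimodal innovations. The receiver should extrapolate its last sample, and the sensor should transmit when the extrapolation error crosses a threshold. In [3], the result is extended to isotropic Gaussian noise with a system matrix that is a multiple of an orthogonal matrix. In [5], the transmitter is optimized for a fixed estimator. Symmetry and unimodality also underlie Neave's two-sided policies for cash balance [6].

In [1, Theorem 1], Chakravorty and Mahajan establish the same structure for discounted and average cost. They use it to characterize the optimal cost at a given price and the optimal distortion at a given rate. Their conclusion proposes that, for vector sources, the estimator keeps its form and the silent set becomes an ellipsoid.

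Unimodality plays two roles in this theory. It rules out profitable signaling through silence, and it makes the value function monotone. Simulations in [4] show that signaling does help with bimodal noise. We ask how much of [1] survives when unimodality is removed.

Two papers state broad results for finite-horizon control with delayed packets. In [7], symmetric triggering is stated to be globally optimal for vector Gauss–Markov processes, by a radial rearrangement argument. In [8], symmetric thresholds are stated to be optimal for scalar systems with general symmetric disturbances. We use neither result. Section IV shows that the analogue of the second is false in the model of [1].

### B. Contributions

1. *Joint optimality.* For any stable system matrix and quadratic distortion, we prove that the Kalman-like estimator is globally optimal at all high prices, without unimodality or isotropy. This extends [1, Theorem 1] in that range of prices. There it also proves the estimator part of the proposal in [1] and, asymptotically for average cost, the ellipsoid part.
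2. *Thresholds at all prices.* For isotropic sources, stable or not, we prove that thresholds are optimal whenever the estimator is Kalman-like or the transmitter is radial. The innovations may have atoms, several modes, and no moments. We compute both trade-offs.
3. *Limits.* The condition $\beta a\le1$ in dimension one is sharp. Joint optimality can fail at low prices, so some restriction in each of the two results is unavoidable.

The proof of the second result uses an index in the sense of Gittins [10]. The passage from a monotone index to an optimal threshold follows Niño-Mora [9], and we reprove the case we need. The new step is identity (15), which gives the monotonicity.

### C. Notation

We write $|x|$ for the Euclidean norm, $B_k$ for the open centered ball of radius $k$, and $u^\pm=\max(\pm u,0)$. For a radial function $v$, $v(k)$ is its value on $\partial B_k$. The symbol $\mathbb E[\,\cdot\,;F]$ denotes expectation restricted to the event $F$.

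## II. Model and problem formulation

### A. Model

The source takes values in $\mathbb R^n$ and satisfies
$$X_0=0,\qquad X_{t+1}=AX_t+W_t,$$
where the $W_t$ are i.i.d. copies of a vector $W$ with law $\mu$.

The sensor chooses $U_t=f_t(X_{0:t},U_{0:t-1})\in\{0,1\}$. The receiver sees $Y_t=X_t$ if $U_t=1$ and a blank otherwise, and it outputs $\hat X_t=g_t(Y_{0:t})$. Both may use randomization independent of the source. The distortion is $d(X_t-\hat X_t)$.

We study two models.

- **Model S (stable).** The spectral radius of $A$ is less than one, and $d(x)=|x|^2$. The vectors $W$ and $-W$ have the same law, and $\mathbb E|W|^2<\infty$. The law $\mu$ has a bounded density $\phi$ with $|w|^n\phi(w)\to0$ as $|w|\to\infty$.
- **Model I (isotropic).** $A=aO$ with $a\ge0$ and $O$ orthogonal. The law $\mu\ne\delta_0$ is invariant under all orthogonal maps. The distortion is continuous, radial and subharmonic, with $d(0)=0$ and $d(x)\to\infty$ as $|x|\to\infty$. In particular, $d\ge0$.

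For $n=1$, Model I allows any symmetric $\mu\neq\delta_0$, including laws on the integers, and any nonzero even convex $d$ with $d(0)=0$. For $n\ge2$, it allows $d(x)=|x|^p$ for every $p>0$.

The *Kalman-like estimator* $g^*$ sets $\hat X_t=X_t$ after a transmission and $\hat X_t=A\hat X_{t-1}$ otherwise, with $\hat X_{-1}=0$. Its error before the decision at time $t$ is
$$E_0=0,\qquad E_{t+1}=(1-U_t)AE_t+W_t.$$
We use this definition of $E_t$ whichever estimator is in force. We also use the uncontrolled process $Z_0=0$, $Z_{t+1}=AZ_t+W_t$.

### B. Performance measures

For $\beta\in(0,1)$, let
$$D_\beta=(1-\beta)\,\mathbb E\sum_{t\ge0}\beta^td(X_t-\hat X_t),\qquad N_\beta=(1-\beta)\,\mathbb E\sum_{t\ge0}\beta^tU_t.$$
For $\beta=1$, these are replaced by the upper limits of the expected time averages.

### C. Problem formulations

**Problem 1 (Costly communication).** Given $\lambda>0$, minimize $D_\beta+\lambda N_\beta$.

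**Problem 2 (Constrained communication).** Given $\alpha\in(0,1)$, minimize $D_\beta$ subject to $N_\beta\le\alpha$.

Call a transmitter *radial* if $U_t$ depends only on $Y_{0:t-1}$, on $|E_0|,\dots,|E_t|$, and on its randomization. The *restricted* versions of the two problems allow those pairs $(f,g)$ in which $g=g^*$ or $f$ is radial. The other member of the pair is arbitrary.

## III. The main results

### A. Structure of optimal strategies

In Model S, put $\Pi=\sum_{t\ge0}(A^\intercal)^tA^t$.

**Theorem 1 (Joint optimality).** *In Model S there is a $\lambda_0$, depending only on $A$ and $\mu$, such that the following hold for every $\beta\in(0,1]$.*

1. *For each $\lambda\ge\lambda_0$, there is a bounded open set $S_\lambda=-S_\lambda$, star-shaped about $0$, such that $g^*$ and the rule $U_t=\mathbb 1\{E_t\notin S_\lambda\}$ are optimal for Problem 1 among all strategies.*
2. *If $W$ is unbounded, there is an $\alpha_0>0$ such that, for $\alpha<\alpha_0$, fixing $g=g^*$ does not change the value of Problem 2.*
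3. *If $\beta=1$ and $\varepsilon>0$, then for all large $\lambda$,*
$$\{x^\intercal\Pi x<(1-\varepsilon)\lambda\}\subset S_\lambda\subset\{x^\intercal\Pi x<(1+\varepsilon)\lambda\}.$$

For $n=1$, $S_\lambda$ is a symmetric interval, so both conclusions of [1, Theorem 1] hold without unimodality. The main interest is in unbounded innovations, for which the sensor keeps transmitting at every price.

The *threshold strategy* $f^{(k,\theta)}$ is silent if $|E_t|<k$ and transmits if $|E_t|>k$. If $|E_t|=k$, it is silent with probability $\theta$. We allow $k\in(0,\infty]$ with $\theta\in[0,1]$, and also the pair $(0,1)$.

**Theorem 2 (Thresholds).** *In Model I, suppose that $n\ge2$ or $\beta a\le1$. For every $\lambda>0$ and every $\alpha\in(0,1)$, the restricted Problems 1 and 2 are solved by $g^*$ and a threshold strategy.*

A linear change of coordinates gives exactly ellipsoidal silent sets for the corresponding elliptical models.

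### B. Performance of threshold strategies

Let $\tau$ be the first transmission time under $f^{(k,\theta)}$, and put
$$L=\mathbb E\sum_{t<\tau}\beta^td(Z_t),\qquad M=\mathbb E\sum_{t<\tau}\beta^t.$$
When $M<\infty$, the renewal relations of [1, Theorem 2] hold, with the same proof:
$$D_\beta=L/M,\qquad N_\beta=1/M-(1-\beta).\tag{1}$$

For a starting point $x$, let $\tau_k=\min\{t\ge1:|A^tx+Z_t|\ge k\}$. Define
$$L_k(x)=\mathbb E\sum_{t<\tau_k}\beta^td(A^tx+Z_t),\qquad M_k(x)=\mathbb E\sum_{t<\tau_k}\beta^t.$$
In Model I these functions are radial. Put
$$\nu_\beta(k)=\frac{L_k(k)}{M_k(k)},\qquad \lambda_\beta(k)=\nu_\beta(k)M_k(0)-L_k(0).\tag{2}$$

**Theorem 3 (Trade-offs).** *Under the hypotheses of Theorem 2, the following hold for the restricted problems.*

1. *Let $0<k<\infty$. If $\beta=1$, assume that $f^{(k,\theta)}$ transmits with positive probability. Then $(f^{(k,\theta)},g^*)$ is optimal at the price $\lambda_\beta(k)$, with cost $\nu_\beta(k)-(1-\beta)\lambda_\beta(k)$. Both $\nu_\beta$ and $\lambda_\beta$ are nondecreasing.*
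2. *If $\alpha\ge\beta\,\mathbb P(W\ne0)$, the optimal distortion is zero. Otherwise some threshold strategy has $M=1/(\alpha+1-\beta)$. It is optimal for Problem 2, with distortion $L/M$.*

### C. An example: the birth–death chain

Let $n=1$, $A=1$, $\beta=1$ and $d(x)=|x|$. Let $W=\pm1$ with probability $p$ each, and $W=0$ otherwise. For integers $|x|\le k-1$,
$$M_k(x)=\frac{k^2-x^2}{2p},\qquad L_k(x)=\frac{k^3-k-|x|^3+|x|}{6p}.$$
Then (2) gives
$$\nu_1(k)=\frac{k(k+1)}{2k+1},\qquad \lambda_1(k)=\frac{k(k+1)(k^2+k+1)}{6p(2k+1)}.$$
These prices agree with those found in [1] for $p<1/3$. By Theorem 3, they solve the restricted problem for all $p\le1/2$.

## IV. Salient features and discussion

### A. Joint optimality can fail at low prices

Let $n=1$, $A=0$ and $\lambda=1/4$, and let $W$ be uniform on $\pm[1/2,3/2]$. Take $d(x)=x^2$, so that both models apply.

With $g^*$, every step $t\ge1$ costs at least $1/4$. Suppose instead that the sensor transmits only when $W<0$ and the receiver reads silence as $1$. Each step then costs $1/8+1/24$. This is the effect observed in [4]. It shows that neither the bound $\lambda_0$ in Theorem 1 nor the restriction in Theorem 2 can be deleted.

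The density assumption in Theorem 1 cannot simply be deleted either. Let $A=0$, and let $W$ be symmetric with finite variance and support $\mathbb Z$. At every price $\lambda=j^2$, the cost $\mathbb E\min\{\lambda,(W-c)^2\}$ decreases when $c$ moves slightly away from zero.

### B. The hypotheses of Theorem 2

**Proposition 1.** *Let $n=1$, $g=g^*$ and $\beta\in(0,1]$. In each case below, there are a law $\mu$ and a price at which no time-homogeneous strategy with an interval as its silent set is optimal.*

1. *$\beta a>1$, $d$ is any distortion allowed in Model I, and $\mu$ is symmetric.*
2. *$A=1$, $d(x)=|x|^p$ with $0<p<1$, and $\mu$ is symmetric.*
3. *$A=1$, $d$ is a suitable even convex function, and $\mu$ has mean zero.*

Thus none of the gain condition, convexity and symmetry can be dropped.

## V. Preliminary results

Write $Pv(x)=\mathbb Ev(Ax+W)$. All the proofs use the equation
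$$u=\rho-d+\beta Pu^+,\tag{3}$$
where $\rho$ is a constant and $u^+$ is bounded.

**Lemma 1.** *Let $\beta\in(0,1]$, let $u$ solve (3), and suppose that $\lambda=u(0)\ge0$. With $g^*$, every transmitter has cost at least $\rho-(1-\beta)\lambda$. Equality holds for any time-homogeneous rule that is silent on $\{u>0\}$ and transmits on $\{u<0\}$.*

*Proof.* Put $r_t=U_tu^+(E_t)+(1-U_t)u^-(E_t)\ge0$. We have $\lambda=\rho+\beta Pu^+(0)$. For either action, the cost at time $t$ is therefore
$$\rho-u^+(E_t)+r_t+\beta\,\mathbb E[u^+(E_{t+1})\mid E_t,U_t].$$
Hence the expected discounted cost of the first $T$ steps is
$$\rho\sum_{t<T}\beta^t-\lambda+\beta^T\mathbb Eu^+(E_T)+\sum_{t<T}\beta^t\,\mathbb Er_t.\tag{4}$$
Normalize and let $T\to\infty$. For $\beta=1$ and a time-homogeneous rule, the limit defining $N_1$ exists by the renewal theorem, so $D_1+\lambda N_1$ is the average total cost. ∎

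**Lemma 2.** *Let $\beta<1$, and let $d\ge0$ be continuous. For each $\rho$, equation (3) has a unique solution $u_\rho$, and it is continuous. There is a continuous function $I$ such that $u_\rho(x)$ has the sign of $\rho-I(x)$, and $(1-\beta)d\le I\le d$.*

*Moreover, $I_j\to I$ pointwise whenever $\mu_j\to\mu$ weakly, $d_j\to d$ locally uniformly, and $\beta_j\to\beta$.*

*Proof.* The map $v\mapsto(\rho-d+\beta Pv)^+$ is a monotone $\beta$-contraction on bounded functions, and it preserves continuity. Its fixed point is $u_\rho^+$, which is at most $\rho^+/(1-\beta)$. For $\rho<\rho'$,
$$\rho'-\rho\le u_{\rho'}-u_\rho\le(\rho'-\rho)/(1-\beta).$$
So $u_\rho(x)$ has a unique zero $I(x)$ in $\rho$. This zero is continuous in $x$ and satisfies the stated bounds.

Under the stated convergence, each iterate of the map started from zero converges locally uniformly. The $m$-th iterate is within $\beta_j^m\rho^+/(1-\beta_j)$ of the fixed point. Thus $u_\rho$ converges pointwise, and so does its zero. ∎

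## VI. Proof of Theorem 1

Put $k=\sqrt\lambda$. The positive constants $c,C$ depend only on $A$ and $\mu$, and $C$ may change from line to line. Terms $o(1)$ tend to zero as $k\to\infty$, uniformly in everything else.

The idea is to measure any transmitter by its loss relative to the best response to $g^*$. We show that this loss exceeds what the receiver can gain by shifting its estimates.

### A. The candidate silent set

**Lemma 3.** *For every $\beta\in(0,1]$ and $\lambda>0$, equation (3) has an even solution with $\rho\ge0$ and $u(0)=\lambda$. For unit vectors $\omega$ and $0\le r\le r'$, it satisfies*
$$|u(x)-u(y)|\le C(1+|x|+|y|)\,|x-y|,\tag{5}$$
$$u(r\omega)-u(r'\omega)\ge r'^2-r^2-C(r'-r).\tag{6}$$

*Proof.* Let $\beta<1$. By Lemma 2, we can choose $\rho\in[0,\lambda]$ with $u_\rho(0)=\lambda$. Equation (3) is the Bellman equation of a discounted stopping problem, so $u=\sup_{\tau\ge1}F_\tau$, where
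$$F_\tau(x)=\mathbb E\sum_{t<\tau}\beta^t\big(\rho-|A^tx+Z_t|^2\big)$$
and $\tau$ ranges over the stopping times of the innovations. We have
$$\nabla F_\tau(x)=-2\sum_{t\ge0}\beta^t\,\mathbb E\big[(A^t)^\intercal(A^tx+Z_t);\tau>t\big].$$
Stability gives $\sum_t\|A^t\|<\infty$ and $\sup_t\mathbb E|Z_t|<\infty$. Hence
$$|\nabla F_\tau(x)|\le C(1+|x|),\qquad -x\cdot\nabla F_\tau(x)\ge2|x|^2-C|x|.$$
Integrating and taking the supremum over $\tau$ proves (5) and (6). In particular, $u\le\lambda+C$.

For $\beta=1$, take a locally uniform subsequential limit as $\beta\uparrow1$. ∎

Let $S=\{u>0\}$. For large $k$, (5) and (6) give three facts:

- $u\ge k^2/2$ on $B_{ck}$;
- $u\le-k^2$ outside $B_{2k}$;
- beyond radius $ck$, $u$ decreases along each ray at rate at least $ck$.

So $S$ is bounded, open, symmetric and star-shaped.

**Lemma 4.** *For large $k$ and $0<\delta\le k^2/4$,*
$$\mathbb P\big(|u(z+W)|\le\delta\big)\le\begin{cases}o(1)\,\delta/k^2,&|z|\le ck/2,\\ C\delta/k,&|z|>ck/2.\end{cases}$$

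*Proof.* The set $\{|u|\le\delta\}$ lies in the shell $ck\le|y|\le2k$. It meets each ray in a set of length at most $C\delta/k$. In polar coordinates, the probability is thus at most
$$C\delta k^{n-2}\int_{|\omega|=1}\ \sup_{r\ge ck}\phi(r\omega-z)\,d\omega.$$
In the first case, the integrand is $o(k^{-n})$.

In the second case, use $\phi(w)\le C(1+|w|)^{-n}$ and $|r\omega-z|\ge\frac{|z|}2\big|\omega-\frac z{|z|}\big|$. The integral is then at most $Ck^{1-n}$. ∎

### B. Asymmetry is forgotten geometrically

Let $Kv=P(v\mathbb 1_S)$, and define $h_0(x)=x$ and $h_j=K^jh_0$. These functions are odd.

**Lemma 5.** *There is a $\kappa<1$, depending only on $A$ and $\mu$, such that for large $k$,*
$$|h_j(x)|\le C\kappa^j(1+|x|)\qquad\text{for all }j\text{ and }x.$$

*Proof.* Let $v$ be odd with $|v(x)|\le1+|x|$, and put $C_1=1+\sup_t\mathbb E|Z_t|$. For every $m$,
$$|K^mv(x)|\le C_1+\|A^m\|\,|x|.$$
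This is at most $|x|/2$ when $\|A^m\|\le1/4$ and $|x|\ge4C_1$.

Now let $|x|\le4C_1$. By symmetry, $\mathbb Ev(Z_m)=0$. Conditioning on all but the last innovation gives
$$|P^mv(x)|\le\int(C_1+|w|)\,\big|\phi(w-A^mx)-\phi(w)\big|\,dw.$$
Translation is continuous in this weighted $L^1$ norm. We can therefore fix $m$ so that $\|A^m\|\le1/4$ and the integral is at most $1/4$ for all such $x$.

The difference $P^mv(x)-K^mv(x)$ comes from paths that leave $S\supset B_{ck}$ within $m$ steps. For large $k$ its norm is at most $1/4$, uniformly in $|x|\le4C_1$.

Thus $K^m$ halves the norm $\sup_x|v(x)|/(1+|x|)$ on odd functions. The lower powers of $K$ are uniformly bounded in this norm, which proves the lemma. ∎

The norm $|x|_*^2=x^\intercal\Pi x$ satisfies $|Ax|_*^2=|x|_*^2-|x|^2$. Enlarge $\kappa<1$ so that $|Ax|_*^2\le\kappa|x|_*^2$, and fix $\eta>0$ with $\kappa<1-\eta$.

### C. Signaling does not pay within a cycle

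Let $G_T$ be the supremum of
$$\Gamma(\tau,c)=\mathbb E\sum_{t<\tau}\beta^t\big(\rho-|Z_t-c_t|^2\big)$$
over stopping times $1\le\tau\le T$ and deterministic sequences $(c_t)$. Note that $0\le G_T\le\rho T$.

**Lemma 6.** *For large $k$, $G_T\le\lambda$ for every $T$.*

*Proof.* Fix $\tau$ and $(c_t)$. Put
$$p_t=\mathbb P(\tau>t),\qquad b_t=\mathbb E[Z_t;\tau>t].$$
For $t\ge1$, put
$$\xi_t=\mathbb 1\{\tau>t\}-\mathbb 1\{\tau\ge t,\ Z_t\in S\},\qquad R_t=\mathbb E|\xi_tu(Z_t)|.$$
Thus $\xi_t\ne0$ exactly when the rule disagrees with $S$ at time $t$.

Let $s\ge0$ be the largest integer such that $p_t\ge(1-\eta)p_{t-1}$ for all $1\le t\le s$. Then $p_s>0$ and $p_{s+1}<(1-\eta)p_s$.

*Step 1: second moments.* For $1\le t\le s$,
$$\mathbb E\big[|Z_t|_*^2\,\big|\,\tau>t\big]\le\frac{\kappa\,\mathbb E\big[|Z_{t-1}|_*^2\,\big|\,\tau>t-1\big]+C}{1-\eta}.$$
Since $\kappa<1-\eta$, it follows that
$$\mathbb E\big[|Z_{t-1}|^2+|Z_t|^2;\tau\ge t\big]\le Cp_{t-1},\qquad1\le t\le s+1.\tag{7}$$

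*Step 2: the size of a disagreement.* Let $q_t=\mathbb E\big[|\xi_t|(1+|Z_t|)\big]$. We claim that
$$q_t^2\le o(1)\,p_{t-1}R_t,\qquad1\le t\le s.\tag{8}$$

Consider first the event $|u(Z_t)|>k^2/4$. By Cauchy–Schwarz and (7), the square of its contribution to $q_t$ is at most $Cp_{t-1}R_t/k^2$.

On the complementary event, $|Z_t|\le2k$. Let $\pi=\mathbb P(\xi_t\ne0,\ |u(Z_t)|\le k^2/4)$. By (7),
$$\mathbb P(\tau\ge t,\ |AZ_{t-1}|>ck/2)\le Cp_{t-1}/k^2.$$
Split according to whether $|u(Z_t)|\le\delta$, and apply Lemma 4 with $z=AZ_{t-1}$. For every $\delta>0$ this gives
$$\pi\le o(1)\,\delta p_{t-1}/k^2+R_t/\delta.$$
Optimizing over $\delta$ yields $k^2\pi^2\le o(1)\,p_{t-1}R_t$, which proves (8).

*Step 3: the gain from shifted estimates.* For $1\le j\le t$,
$$\mathbb E[h_{t-j}(Z_j);\tau>j]=\mathbb E[\xi_jh_{t-j}(Z_j)]+\mathbb E[h_{t-j+1}(Z_{j-1});\tau>j-1].$$
Since $h_t(0)=0$, these identities sum to
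$$b_t=\sum_{j=1}^t\mathbb E[\xi_jh_{t-j}(Z_j)].$$
Lemma 5 and Cauchy–Schwarz give $|b_t|^2\le C\sum_{j\le t}\kappa^{t-j}q_j^2$. Also, $p_t\ge(1-\eta)^{t-j+1}p_{j-1}$ for $j\le t\le s$. By (8), for large $k$,
$$\sum_{t=1}^s\beta^t\frac{|b_t|^2}{p_t}\le C\sum_{j=1}^s\beta^j\frac{q_j^2}{p_{j-1}}\le\sum_{j=1}^s\beta^jR_j.\tag{9}$$

*Step 4: comparison.* We have $\xi_tu(Z_t)\le0$. Telescoping with (3) therefore gives
$$\sum_{t=0}^s\beta^t\,\mathbb E[\rho-|Z_t|^2;\tau>t]=\lambda-\sum_{t=1}^s\beta^tR_t-\beta^{s+1}\mathbb E[u^+(Z_{s+1});\tau>s].\tag{10}$$
Replacing $Z_t$ by $Z_t-c_t$ increases the $t$-th term on the left by at most $\beta^t|b_t|^2/p_t$, and $b_0=0$. By (5) and (7), the last expectation in (10) is at least $(\lambda-C)p_s$. So by (9), the terms of $\Gamma$ with $t\le s$ sum to at most
$$\lambda-\beta^{s+1}p_s(\lambda-C).$$

For the remaining terms, condition on the history at time $s+1$. On $\{\tau>s+1\}$, they form a problem of the same kind, with centers $c_{s+1+j}-A^jZ_{s+1}$. They therefore sum to at most
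$$\beta^{s+1}p_{s+1}G_T\le\beta^{s+1}p_s(1-\eta)G_T.$$
Adding the two bounds and taking the supremum, we get
$$G_T\le\lambda+\big[(1-\eta)G_T-\lambda+C\big]^+.$$
Hence $G_T\le\max\{\lambda,C/\eta\}$, which equals $\lambda$ for large $k$. ∎

### D. Completion of the proof

*Part 1.* Take any pair $(f,g)$, and condition on its randomization. Let $T_0=0$, and let $T_1<T_2<\cdots$ be the positive transmission times.

Given the history at $T_i$, the estimates issued before $T_{i+1}$ form a fixed sequence, because the receiver sees only blanks. Also, $X_{T_i+j}-A^jX_{T_i}$ is a fresh copy of $Z_j$. Apply Lemma 6 to each cycle, truncated at time $T$, and add:
$$\mathbb E\sum_{t<T}\beta^t\big(\rho-|X_t-\hat X_t|^2\big)\le\lambda\Big(1+\mathbb E\sum_{t<T}\beta^tU_t\Big).$$
Thus $D_\beta+\lambda N_\beta\ge\rho-(1-\beta)\lambda$. By Lemma 1, $g^*$ with the silent set $S_\lambda=S$ attains this bound.

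*Part 2.* Let $\alpha_0$ be the rate of this pair at the price $\lambda_0$. It is positive because $S$ is bounded and $W$ is not.

Let $D^K(\alpha)$ be the value of Problem 2 with $g=g^*$. This function is convex, by initial randomization, and $-\lambda_0$ is a subgradient at $\alpha_0$. At any $\alpha<\alpha_0$, it therefore has a subgradient $-\lambda$ with $\lambda\ge\lambda_0$.

Every pair that uses $g^*$ then has $D_\beta+\lambda N_\beta\ge D^K(\alpha)+\lambda\alpha$. By Part 1, so does every pair. Hence $N_\beta\le\alpha$ implies $D_\beta\ge D^K(\alpha)$.

*Part 3.* Here $\rho=\lambda-Pu^+(0)\le C$. By (5), the functions $u(\sqrt\lambda\,x)/\lambda$ are locally equicontinuous. Every subsequential limit $v$ satisfies
$$v(0)=1,\qquad v(x)=-|x|^2+v^+(Ax).$$
Iteration gives $v(x)\ge1-x^\intercal\Pi x$, with equality wherever $v(x)>0$. By (6), $v$ is strictly decreasing along rays. So $v$ is positive inside the ellipsoid $\{x^\intercal\Pi x=1\}$ and negative outside it. Since $S_\lambda$ is star-shaped, the inclusions follow. ∎

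## VII. Proofs of Theorems 2 and 3

### A. Reduction to the Kalman-like estimator

If $Z$ is isotropic, then
$$\mathbb Ed(y+Z)\ge\mathbb Ed(Z)\qquad\text{for every }y.\tag{11}$$
Indeed, the mean of $d$ over a sphere of radius $r$ centered at $y$ equals its mean over a sphere of radius $|y|$ centered at a point of norm $r$. By subharmonicity, the latter mean is at least $d(r)$.

Let $f$ be radial, and fix an orthogonal matrix $Q$. Replace each $W_j$ since the last transmission by $O^{j+1}QO^{-j-1}W_j$. This preserves the law of the innovations and maps $E_j$ to $O^jQO^{-j}E_j$, so it preserves the decisions.

Hence $E_t$ is isotropic given any $Y_{0:t}$ with $U_t=0$. By (11), $g^*$ is a best estimator for $f$. We may therefore fix $g=g^*$.

On radial functions, $P$ is unchanged if $A$ is replaced by $a$ times the identity. We make this replacement below.

### B. Monotonicity of the index

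**Lemma 7.** *Suppose that $\beta<1$, and that $n\ge2$ or $\beta a\le1$. Then the radial function $I$ of Lemma 2 is nondecreasing.*

*Proof.* If $a=0$, then $Pu_\rho^+$ is constant and the claim is immediate. So let $a>0$.

Truncate and mollify $\mu$, mollify $d$, and decrease $\beta$ slightly if necessary. By Lemma 2, it suffices to treat a smooth, compactly supported radial density $\phi$ and a smooth radial $d\ge0$ with $\Delta d\ge0$, under the condition
$$\beta\min\{a^2,a^{2-n}\}<1.\tag{12}$$
For $n\ge2$, this condition is automatic. Write $\nu=\nu_\beta$ and $B=B_k$. Let $\sigma$ be surface measure, or counting measure when $n=1$.

*Step 1: varying the threshold.* For all $x$,
$$L_k(x)=d(x)+\beta\int_B\phi(y-ax)L_k(y)\,dy,$$
and $M_k$ satisfies the same equation with $1$ in place of $d$. After rescaling to the unit ball, the integral operator has norm at most $\beta$ and is continuously differentiable in $k$. Thus $L_k(x)$ and $M_k(x)$ are jointly $C^1$, and they are smooth in $x$.

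The derivatives $\partial_kL_k$ and $\partial_kM_k$ solve the same equation, with source term $\beta\int_{\partial B}\phi(y-ax)\,d\sigma(y)$ multiplied by $L_k(k)$ and $M_k(k)$, respectively. Consequently,
$$\partial_kL_k=\nu(k)\,\partial_kM_k,\qquad\partial_kM_k\ge0.\tag{13}$$

Let $H=L_k-\nu(k)M_k$, which vanishes on $\partial B$. Let $H_r$ be its outward derivative there. Differentiating $L_k(k)=\nu(k)M_k(k)$ and using (13), we get
$$\nu'(k)M_k(k)=H_r.$$

*Step 2: the slope at the boundary.* Take the Laplacian of the equation
$$H(x)=d(x)-\nu(k)+\beta\int_B\phi(y-ax)H(y)\,dy.$$
Since $H=0$ on $\partial B$, Green's formula gives
$$\Delta H(x)=\Delta d(x)+\beta a^2\Big[\int_B\phi(y-ax)\Delta H(y)\,dy-H_r\int_{\partial B}\phi(y-ax)\,d\sigma(y)\Big].\tag{14}$$

Consider the adjoint equation
$$m(y)=1+\beta a^2\int_B\phi(y-ax)\,m(x)\,dx.$$
Its operator has norm at most $\beta a^2$ on $L^1(B)$ and at most $\beta a^{2-n}$ on $L^\infty(B)$. By (12), the Neumann series converges. It defines a continuous radial solution $m\ge1$.

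Multiply (14) by $m$ and integrate over $B$:
$$\int_Bm\,\Delta H=\int_Bm\,\Delta d+\int_B(m-1)\Delta H-(m(k)-1)H_r\,\sigma(\partial B).$$
The divergence theorem gives $\int_B\Delta H=H_r\,\sigma(\partial B)$. Therefore
$$\nu'(k)=\frac{\int_Bm\,\Delta d}{m(k)\,M_k(k)\,\sigma(\partial B)}\ge0.\tag{15}$$

*Step 3: verification.* Fix $k$, and let $\rho=\nu(k)$ and $|x|=r>0$. Put $F(s)=L_s(x)-\rho M_s(x)$, so that $H(x)=F(k)$. By (13) and the definition of $\nu$,
$$F'(s)=(\nu(s)-\rho)\,\partial_sM_s(x),\qquad F(r)=(\nu(r)-\rho)M_r(x).$$
If $r\le k$, the monotonicity of $\nu$ gives $F(k)\le F(r)\le0$. If $r>k$, it gives
$$F(k)\ge(\nu(r)-\rho)\Big(M_r(x)-\int_k^r\partial_sM_s(x)\,ds\Big)=(\nu(r)-\rho)M_k(x)\ge0.$$
Hence $(-H)^+=-H\mathbb 1_B$, so $-H$ solves (3). By uniqueness, $u_\rho=-H$. This function vanishes on $\partial B$, so $I(k)=\nu(k)$, which is nondecreasing by (15). ∎

### C. Discounted cost

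Return to general $\mu$ and $d$, with $\beta<1$. Fix $k>0$ and let $\rho=I(k)$.

By Lemma 7, $u_\rho\ge0$ on $B_k$ and $u_\rho\le0$ outside the closed ball. Also, $u_\rho=0$ on $\partial B_k$. Equation (3) thus becomes linear, and its solution is $u_\rho=\rho M_k-L_k$. It follows that $\rho=\nu_\beta(k)$ and $u_\rho(0)=\lambda_\beta(k)$.

Lemma 1 now proves Part 1 of Theorem 3. The function $\lambda_\beta(k)=u_{I(k)}(0)$ is continuous and nondecreasing. It tends to zero as $k\to0$, and it is at least $(1-\beta)d(k)$. So it takes every positive value, which solves Problem 1.

### D. Average cost and the rate constraint

Call $(k,\theta)$ *proper* if the strategy transmits with positive probability. By symmetry,
$$\mathbb P(|y+Z_t|>k)\ge\tfrac12\mathbb P(|Z_t|>k)\qquad\text{for all }y,$$
and the same holds with weak inequalities inside both probabilities. For a proper pair, the first transmission time therefore has an exponential tail, uniformly over the starting point.

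It follows by monotone convergence that, for a proper pair, the quantities in (1) and (2) converge as $\beta\uparrow1$ to their values at $\beta=1$. For any competing strategy, the Abelian inequality gives
$$\limsup_{\beta\uparrow1}D_\beta\le D_1,\qquad\limsup_{\beta\uparrow1}N_\beta\le N_1.$$
Passing to the limit in the discounted optimality inequality proves Part 1 of Theorem 3 for $\beta=1$.

For Part 2, order the pairs $(k,\theta)$ lexicographically. Realize all boundary decisions with one sequence of independent uniform variables. The first transmission time is then nondecreasing in the pair and almost surely continuous from either side. In particular, the limits $k'\uparrow k$ and $k'\downarrow k$ give the pairs $(k,0)$ and $(k,1)$.

Monotone convergence makes $M$ left-continuous, and dominated convergence makes it right-continuous. For $\beta=1$, the latter uses two facts: pairs just above a proper pair are proper, and $M=\infty$ at every pair that is not proper.

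The pair $(0,1)$ has zero distortion and rate $\beta\,\mathbb P(W\ne0)$. The rate tends to zero as $k\to\infty$. So every intermediate rate $\alpha$ is attained by some $f^{(k,\theta)}$ with $k>0$. This strategy is optimal at a nonnegative price, and hence it is optimal for Problem 2.

It remains to solve Problem 1 for $\beta=1$. Let $D^*(\alpha)$ be the value of the restricted Problem 2. It has a supporting line at every $\alpha\in(0,1]$, so it is lower semicontinuous there. The value of Problem 1 is
$$\inf_{0<\alpha\le1}\,[D^*(\alpha)+\lambda\alpha].$$
If the infimum is attained, a threshold strategy is optimal. Otherwise it equals $D^*(0+)<\infty$.

In that case, take optimal threshold strategies whose mean cycle lengths $M^{(j)}$ tend to infinity. Let $\pi_j$ be their normalized occupation measures over a cycle. Then $\int d\,d\pi_j\le D^*(0+)$, so the sequence is tight. For bounded continuous $v$,
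$$\Big|\int(v-Pv)\,d\pi_j\Big|\le\frac{2\|v\|_\infty}{M^{(j)}}.$$
A weak limit $\pi$ is therefore invariant for $P$. By (11),
$$\mathbb Ed(Z_t)\le\int\mathbb Ed(A^tx+Z_t)\,\pi(dx)=\int d\,d\pi\le D^*(0+).$$
Thus the threshold $k=\infty$ is optimal. This completes the proofs of Theorems 2 and 3. ∎

## VIII. Proof of Proposition 1

Let $\beta<1$ first. In each case we find $\rho>0$ and three ordered points at which $u_\rho$ has the signs $+,-,+$. For symmetric $\mu$, it suffices to show that $I$ is not monotone on $(0,\infty)$, since $I(0)=0$.

*Case 1.* Choose $x_0>0$ with $d(x_0)>0$, and put $J=ax_0$. Let
$$\mu=(1-\varepsilon)\delta_0+\tfrac\varepsilon2(\delta_J+\delta_{-J}),\qquad b=\beta(1-\varepsilon),$$
with $\varepsilon$ small enough that $ab>1$.

Suppose that $I$ is nondecreasing. Let $\rho=I(x_0)>0$ and $u=u_\rho$. Then $u\ge0$ on $[-x_0,x_0]$, and $u^+=0$ for $|x|\ge x_0$.

Put $y_j=x_0a^{-j}$ and $e_j=u(0)-u(y_j)$. Equation (3) gives $e_0\ge\rho$ and
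$$e_j\ge be_{j-1}-\tfrac{\beta\varepsilon}2\,u^+(J-y_{j-1}).$$
The subtracted term is at most $\varepsilon\rho/(1-\beta)$. It vanishes for $j>j_0$, where $j_0$ depends only on $a$. For small $\varepsilon$, we therefore have $e_j\ge c_1b^j$ for all $j\ge j_0$, with $c_1>0$.

Let $x=x_0-y_j/a$ with $j$ large. Subtracting (3) at $x_0$ from (3) at $x$ gives
$$u(x)=d(x_0)-d(x)-\tfrac{\beta\varepsilon}2e_j\le c_2a^{-j}-\tfrac{\beta\varepsilon}2c_1b^j<0,$$
where $c_2$ is a constant. This contradicts $u\ge0$ on $[-x_0,x_0]$.

*Case 2.* Let $W=\pm1$ with equal probabilities. Suppose that $I$ is nondecreasing, and let $\rho=I(1)$. Solving (3) at the two points $y$ and $1-y$, and using $u(1)=0$, gives
$$(1-\beta^2/4)\,u(1-y)=1-(1-y)^p-\tfrac\beta2y^p,\qquad0\le y<1.$$
This is negative for small $y>0$, again a contradiction.

*Case 3.* Choose $\rho<1$ with $\gamma=(1+\beta/2)\rho-1>0$. Choose $0<\varepsilon<\beta\gamma/6$ with $J=1+\rho+2\varepsilon<2$. Let $W=J$ with probability $1/(1+J)$, and $W=-1$ otherwise.

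Take $d(x)=|x|+\ell(|x|-1)^+$, with $\ell$ so large that $u^+=0$ for $|x|\ge1+\varepsilon$. Then $u(0)\ge\rho$ and $u(1)\ge\gamma$. Hence
$$u(-\rho-\varepsilon)=-\varepsilon<0,\qquad u(-\rho-2\varepsilon)\ge-2\varepsilon+\beta\gamma/3>0.$$

*From signs to suboptimality.* Convolve $\mu$ with a narrow Gaussian. By Lemma 2, the sign pattern persists. Set $\lambda=u(0)$. Every interval rule takes the wrong action on a bounded open set on which $|u|$ is bounded below. This set has positive probability at time $1$, so (4) proves strict suboptimality.

For $\beta=1$, carry out the construction with a discount factor $\beta'<1$, taking $\beta'a>1$ in Case 1. Then replace $\mu$ by
$$\beta'\mu+\tfrac{1-\beta'}2(\delta_R+\delta_{-R}).$$
Since $u^+$ has compact support, for large $R$ the new atoms affect $Pu^+(x)$ only where $d(x)>\rho+\sup u^+$. So the undiscounted equation (3) has a solution with the same positive part and the same sign pattern.

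Fix a large compact set. At each step, one of two things happens. If the error after the decision lies in this set, the next error falls in the open set above with probability bounded below. Otherwise the rule has just stayed silent at a point where $u\le-1$. The time average of $\mathbb Er_t$ in (4) is therefore bounded away from zero. ∎

## IX. Conclusion

The two roles of unimodality in [1] can be separated. For stable vector sources with quadratic distortion, it is not needed to exclude signaling once transmissions are expensive. For isotropic sources, subharmonicity of the distortion replaces it as the reason for thresholds, at every price. Only scalar sources with $\beta a>1$ are exceptional.

The full statement of [1, Theorem 1], at all prices and over all strategies, is false without unimodality. We have not determined the smallest $\lambda_0$ in Theorem 1. We also have not settled whether joint optimality at high prices extends to marginally stable sources such as random walks. There the second-moment bound (7) and the uniform decay in Lemma 5 are no longer available.
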